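\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\val}[1]{[\![#1]\!]}

\begin{document}
\title{Types and Products of Elementary Recursive Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-order theories in a finite signature that are decidable in elementary time, that is, in time bounded by a tower of exponentials of fixed height. For an arbitrary theory, the number of types of quantifier rank $n$ can be a tower whose height grows with $n$, and the Feferman--Vaught decision procedures for products are accordingly not elementary. We show that a theory decidable in elementary time has only elementarily many types of each quantifier rank, and that these types can be listed in elementary time. It follows that elementary decidability is preserved by direct products, disjoint unions, direct powers and weak direct powers, with no further assumption on the factors. This answers questions raised by Compton and Henson.
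\end{abstract}

\maketitle

\section{Introduction}
Decidability of first-order theories is preserved by the usual product constructions. This was proved by Mostowski \cite{Mos52} for direct powers and weak direct powers, and by Feferman and Vaught \cite{FV59} for generalized products. The resulting algorithms, however, pay an exponential for each alternation of quantifiers, so their running time is not elementary. For the decomposition of formulas on which they rest, this cost is unavoidable \cite{DGKS07,GJL12}, and there are model-checking problems that jump from polynomial space to non-elementary complexity under products \cite{GL12}. Elementary decompositions are known in special cases, such as structures of bounded degree \cite{HHS15} and formulas with a bounded number of alternations \cite{San21}. Makowsky \cite{Mak04} surveys the algorithmic uses of the method.

In this paper we ask whether a product can really have a non-elementary theory when its factors have elementary ones. Rackoff \cite{Rac75,Rac76} and Ferrante and Rackoff \cite{FR79} gave elementary decision procedures for weak direct powers such as Skolem arithmetic. Their method requires elementary bounds for the Ehrenfeucht--Fra\"iss\'e games on the factor, in particular for the number of types. The question whether elementary decidability alone suffices goes back to this work, and its preservation under products, disjoint unions and weak direct powers is among the open problems of Compton and Henson \cite[Section~10]{CH90}.\footnote{These attributions are given from memory and without item numbers, since we could not recheck the texts. Our proofs do not depend on them.} The difficulty is that a time bound only constrains short formulas. There are exponentially many formulas of length $n$, whereas the number of types of quantifier rank $n$ can be a tower of height about $n$.

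Our main result is that this gap cannot be exploited. If a theory $T$ in a finite signature is decidable in elementary time, then the number of types of $m$-tuples of quantifier rank $r$ consistent with $T$ is elementary in $m+r$, and the types can be listed in elementary time (Theorem~\ref{thm:types}). The theory need not be complete. Earlier bounds of this kind were derived from structural information about the models, as in \cite{FR79} or, for sparse graphs, in \cite{GPSST26}. Here the only assumption is the existence of an algorithm. Read contrapositively, the theorem is a general lower bound: a structure that realizes non-elementarily many types is not a model of any elementary theory.

For products, we deduce that over every elementary theory the Feferman--Vaught reduction can be carried out in elementary time (Theorem~\ref{thm:FV}). Hence elementary decidability is preserved by direct products, disjoint unions, direct powers and weak direct powers, and by all generalized products whose index structures have an elementary theory (Corollary~\ref{cor:products}). So the preservation questions all have positive answers.

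The proof starts from the observation that the types realized in a structure form a finite hierarchy of sets with a lexicographic order. This hierarchy is interpretable in the structure by iterated definitions, of the kind used in the classical lower bounds \cite{FiR74,Sto74,FR79}. If the theory is elementary, a diagonal argument shows that no short formula with parameters defines all binary words of moderate length in the hierarchy. The rest is finite combinatorics: we show that a short formula does define all these words as soon as one level is much larger than the preceding one (Theorem~\ref{thm:growth}). If the sets of the larger level can be modified independently on many consecutive intervals, the modifications spell the words. Otherwise every interval has a few definable cut points that split its entropy, and we spell the words by repeatedly choosing a piece. To make these choices readable by a first-order formula, we adapt the symmetry-breaking device of Cole and Vishkin \cite{CV86}.

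\section{Preliminaries}
\subsection{Conventions}\label{sec:conventions}
We fix the following terminology.

\smallskip\noindent\emph{Elementary bounds.} Let $\exp_0(x)=x$ and $\exp_{c+1}(x)=2^{\exp_c(x)}$. A quantity is \emph{elementary} in some parameters if it is bounded by $\exp_c$ of their sum, for a fixed $c$. The length of a formula $\varphi$ is $|\varphi|$. Logarithms are to base $2$ unless a base is shown.

\smallskip\noindent\emph{Theories.} We work in a fixed finite signature $\mathcal L$ with equality. Functions and constants are replaced by their graphs, and structures are non-empty. A \emph{theory} is a set of $\mathcal L$-sentences closed under consequence. It is \emph{elementary} if membership in it is decidable in elementary time. In that case, so is the consistency of a sentence with the theory.

\smallskip\noindent\emph{Types.} Let $n\ge1$ and let $A$ be a structure. For $\bar a\in A^n$, let $\tp_0(\bar a)$ be the set of atomic formulas in $x_1,\ldots,x_n$ that hold of $\bar a$. For $i<n$ and $\bar a\in A^{n-i-1}$, let
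\[\tp_{i+1}(\bar a)=\{\tp_i(\bar a,a'):a'\in A\}.\]
Two $(n-i)$-tuples, possibly from different structures, have the same $\tp_i$ if and only if they satisfy the same formulas of quantifier rank at most $i$ (see \cite[Section~3.3]{Hod93}). We write $V^n_i(A)$ for the set of values of $\tp_i$ on $A^{n-i}$, and $V^n_i(T)$ for the union of these sets over all models $A$ of a theory $T$.

\smallskip\noindent\emph{Words.} A \emph{word} is a non-empty finite binary word, regarded as a linear order with a unary predicate.

\subsection{Short sentences about long words}
We need Stockmeyer's lower bound construction in the following form.

\begin{thm}[Stockmeyer \cite{Sto74}, see also \cite{FG04}]\label{thm:stock}
Let $c\ge1$. There is a polynomial-time algorithm which, given a deterministic Turing machine $M$ and an input $x$, outputs a sentence $\chi_{M,x}$ about words such that:
\begin{enumerate}
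\item if $\chi_{M,x}$ holds in some word, then $M$ accepts $x$;
\item if $M$ accepts $x$ within $\exp_c(|x|)$ steps, then $\chi_{M,x}$ holds in a word of length elementary in $|M|+|x|$.
\end{enumerate}
\end{thm}
\begin{proof}
We recall the standard coding. The proof of Trakhtenbrot's theorem gives, in polynomial time, a sentence about digraphs that has a finite model if and only if $M$ accepts $x$. It then has a model of size polynomial in $|M|+|x|$ and the running time. So it suffices, for a suitable $m=O(|M|+|x|)$, to interpret a digraph in every word by formulas of size polynomial in $m$, in such a way that all digraphs with at most $\exp_{c+1}(m)$ vertices arise from words of elementary length.

We use letters $1,\#_0,\ldots,\#_{c+2}$, which can be replaced by binary blocks in the usual way. The $0$-code of $a<m$ is $1^a\#_0$. The $(l+1)$-code of $a<\exp_{l+1}(m)$ lists the $l$-codes of the positions of the non-zero binary digits of $a$, and ends with $\#_{l+1}$. A digraph is written as the list of its vertices and edges. Each item consists of one or two $(c+1)$-codes followed by $\#_{c+2}$.

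In an arbitrary word, the children of an occurrence of $\#_{l+1}$ are the occurrences of $\#_l$ between it and the preceding $\#_{l'}$ with $l'>l$ (or the beginning of the word). Two occurrences of $\#_0$ are equivalent if the runs of $1$'s before them have the same length, counted up to $m$. Two occurrences of $\#_{l+1}$ are equivalent if their children have the same set of equivalence classes. Since $c$ is fixed, these relations have definitions of size polynomial in $m$. The vertices are the classes of occurrences of $\#_{c+1}$, and the edges are given by the occurrences of $\#_{c+2}$ with exactly two children.
\end{proof}

\section{Hierarchies of Types}
\subsection{Definitions}
\begin{defi}
A \emph{hierarchy of height $n$} is a finite structure
\[H=(V_0\sqcup\cdots\sqcup V_n;\in,<)\]
in which each level $V_i$ is non-empty, $V_{i+1}$ is a family of subsets of $V_i$, and $\in$ is membership between consecutive levels. The relation $<$ is a linear order with $V_0<\cdots<V_n$. It is arbitrary on $V_0$ and lexicographic on the other levels: for distinct $u,v\in V_{i+1}$, let $\delta(u,v)$ be the least element of $u\mathbin{\triangle}v$; then $u<v$ if and only if $\delta(u,v)\in v$.
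\end{defi}

If $u<v<w$ lie in $V_{i+1}$, then $\delta(u,v)\in v$ and $\delta(v,w)\notin v$. It follows that
\begin{equation}\label{eq:delta}
\delta(u,v)\ne\delta(v,w)\qquad\text{and}\qquad\delta(u,w)=\min\{\delta(u,v),\delta(v,w)\}.
\end{equation}

\begin{defi}
For an $\mathcal L$-structure $A$, let $H_n(A)$ be the hierarchy with levels $V^n_0(A),\ldots,V^n_n(A)$. Its lowest level is ordered lexicographically with respect to a fixed list of the atomic formulas.
\end{defi}

\begin{defi}
A \emph{scheme} $\iota$ is a triple of formulas $\mathit{Dom}(\bar x,\bar p)$, $\mathit{Ord}(\bar x,\bar y,\bar p)$, $\mathit{One}(\bar x,\bar p)$ in the signature $\{\in,<\}$. Its size $|\iota|$ is their total length. The scheme \emph{displays} a word $w$ in $H$ if, for some values of the parameters $\bar p$, the set of tuples defined by $\mathit{Dom}$, with the relations defined by $\mathit{Ord}$ and $\mathit{One}$, is isomorphic to $w$.

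For a function $E$, a hierarchy $H$ of height $n$ is \emph{$E$-tame} if for every scheme $\iota$ there is a word of length at most $E(n+|\iota|)$ that $\iota$ does not display in $H$.
\end{defi}

\subsection{Tameness}
\begin{lemma}\label{lem:translate}
Given $n$ and a sentence $\zeta$ in the signature $\{\in,<\}$, one can compute, in time elementary in $n+|\zeta|$, an $\mathcal L$-sentence that holds in a structure $A$ if and only if $H_n(A)\models\zeta$.
\end{lemma}
\begin{proof}
We represent the elements of level $i$ by $(n-i)$-tuples. On level $0$, equality and order are expressed by quantifier-free formulas $\mathit{Eq}_0$ and $\mathit{Lt}_0$ of size polynomial in $n$. Membership, equality and order on the higher levels are expressed by
\begin{align*}
\mathit{In}_i(\bar z,\bar x)&:\equiv\exists x'\,\mathit{Eq}_i(\bar z,\bar xx'),\\
\mathit{Eq}_{i+1}(\bar x,\bar y)&:\equiv\forall\bar z\,\big(\mathit{In}_i(\bar z,\bar x)\leftrightarrow\mathit{In}_i(\bar z,\bar y)\big),\\
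\mathit{Lt}_{i+1}(\bar x,\bar y)&:\equiv\exists\bar z\,\Big(\neg\mathit{In}_i(\bar z,\bar x)\wedge\mathit{In}_i(\bar z,\bar y)\wedge{}\\
&\qquad\qquad\forall\bar z'\,\big(\mathit{Lt}_i(\bar z',\bar z)\to(\mathit{In}_i(\bar z',\bar x)\leftrightarrow\mathit{In}_i(\bar z',\bar y))\big)\Big).
\end{align*}
These formulas have size $2^{O(n)}$. It remains to split each quantifier of $\zeta$ into $n+1$ cases according to the level of its variable.
\end{proof}

\begin{prop}\label{prop:tame}
Let $T$ be an elementary theory. There is a non-decreasing elementary function $E$ such that $H_n(A)$ is $E$-tame for every $n\ge1$ and every model $A$ of $T$.
\end{prop}
\begin{proof}
Let $\iota$ be a scheme and $\chi$ a sentence about words. Lemma~\ref{lem:translate} gives an $\mathcal L$-sentence $\Sigma(n,\iota,\chi)$ that holds in $A$ if and only if $\iota$ displays in $H_n(A)$ some word satisfying $\chi$. For some $c\ge1$, we can construct this sentence and test its consistency with $T$ in time $\exp_c(n+|\iota|+|\chi|)$.

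Apply Theorem~\ref{thm:stock} with $c+1$ in place of $c$. By the recursion theorem, there is a machine $M$ that works as follows. Its input $x$ consists of $n$ in unary, a scheme $\iota$, and possibly some padding. It computes $\chi_{M,x}$, and accepts if and only if $\Sigma(n,\iota,\chi_{M,x})$ is inconsistent with $T$. On all sufficiently long inputs it halts within $\exp_{c+1}(|x|)$ steps.

Given $n$ and $\iota$, choose such a long input $x$ with $|x|=O(n+|\iota|)$. If $\Sigma(n,\iota,\chi_{M,x})$ were consistent with $T$, then $\chi_{M,x}$ would hold in some word. Then $M$ would accept $x$, contrary to its definition. So the sentence is inconsistent with $T$, and $M$ accepts $x$. Hence $\chi_{M,x}$ holds in a word of length elementary in $n+|\iota|$. By the inconsistency, $\iota$ does not display this word in $H_n(A)$ for any model $A$ of $T$.
\end{proof}

\section{Growth of Tame Hierarchies}\label{sec:growth}
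In this section we bound the size of a tame hierarchy. There are four steps: (i) a first use of tameness gives every interval of a level a few definable cut points, which split a certain entropy function; (ii) the cut points give, in a definable tree of intervals, two distinguishable ways down from every node of large entropy; (iii) the lower levels provide definable marks along the branches of this tree; and (iv) with these marks the branches display words, so a second use of tameness bounds the entropy.

We fix a non-decreasing elementary function $E$ with positive integer values, an $E$-tame hierarchy $H$ of height $n$, and a level $X=V_j$ with $j<n$. Put $N=|X|$. An \emph{interval} is an interval of $X$, possibly empty. In formulas, a non-empty interval is represented by its endpoints. In this section, ``elementary'' means elementary in $n+|V_0|$, with a bound that depends only on $E$.

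\subsection{Cut points and weights}
\begin{defi}
Let $W$ be a non-empty interval. For $u,v\in V_{j+1}$, put $\Delta_W(u,v)=(u\mathbin{\triangle}v)\cap W$. We define $p_t(u)=p^W_t(u)\in W\cup\{\pm\infty\}$ by recursion on $t$, starting from $p_0(u)=+\infty$. Write $u\sim_tv$ if each of $p_0,\ldots,p_t$ takes the same value at $u$ and $v$. Then $p_{t+1}(u)$ is the largest value of $\min\Delta_W(u,v)$ over all $v\sim_tu$ such that $\Delta_W(u,v)$ is non-empty and lies strictly below $p_t(u)$. If there is no such $v$, then $p_{t+1}(u)=-\infty$.
\end{defi}

\begin{lemma}\label{lem:b}
There is an elementary number $b$ such that $p^W_b(u)=-\infty$ for all $W$ and $u$.
\end{lemma}
\begin{proof}
Consider the following scheme $\iota_1$. Its parameters are the endpoints of $W$ and four sets $u,u_0,u_1,u_2$. Write $\Delta_e=\Delta_W(u,u_e)$. The positions of the word are those $x\in\Delta_0\cup\Delta_1$ that are separated from every smaller element of $\Delta_0\cup\Delta_1$ by an element of $\Delta_2$. They are ordered by $<$, and the letter at $x$ is $1$ if and only if $x\in\Delta_1$. Put $b=2E(n+|\iota_1|)$.

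Suppose that $p_b(u)\ne-\infty$. Then $p_b(u)<\cdots<p_1(u)$ all lie in $W$. For $1\le t\le b$, let
\[K_t=\{x\in W:p_t(u)\le x<p_{t-1}(u)\}.\]
If $v\sim_tu$, then by the definition of $p_t(v)$ there is $v'\sim_{t-1}u$ with $\emptyset\ne\Delta_W(v,v')\subseteq K_t$. Given $S\subseteq\{1,\ldots,b\}$, start from $v=u$ and go through $t=b,b-1,\ldots,1$, replacing $v$ by such a $v'$ whenever $t\in S$. After step $t$ we have $v\sim_{t-1}u$, so the process can continue. It ends with a set $u_S$ such that $\Delta_W(u,u_S)$ is contained in $\bigcup_{t\in S}K_t$ and meets every $K_t$ with $t\in S$.

Now let $w$ be a word of length at most $b/2$. Assign the indices $b,b-2,\ldots$ to its successive letters. Let $S_0$ and $S_1$ consist of the indices assigned to $0$'s and to $1$'s, and let $S_2=\{b-1,b-3,\ldots,1\}$. With $u_e=u_{S_e}$, the scheme $\iota_1$ displays $w$. This contradicts tameness.
\end{proof}

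We fix this $b$ and define the set of \emph{cut points}
\[\Pi^u(W)=\{\min W\}\cup\big(\{p^W_1(u),\ldots,p^W_{b-1}(u)\}\cap W\big).\]
It is a non-empty subset of $W$ with at most $b$ elements.

\begin{lemma}\label{lem:pierce}
Let $G\subseteq W$ be an interval disjoint from $\Pi^u(W)$. If $u\sim_bv$ and $\Delta_W(u,v)\subseteq G$, then $\Delta_W(u,v)=\emptyset$.
\end{lemma}
\begin{proof}
Suppose not, and take the largest $t$ such that $p_t(u)$ lies above $G$. Then $t<b$, and $v$ is one of the sets considered in the definition of $p_{t+1}(u)$. Hence $p_{t+1}(u)\ge\min\Delta_W(u,v)\ge\min G$. In particular $p_{t+1}(u)$ is a cut point, so it is not in $G$. Thus it lies above $G$, contradicting the choice of $t$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $s=(b+4)\log(N+1)$. There are $u\in V_{j+1}$ and a function $h$ from intervals to positive reals with the following properties.
\begin{enumerate}
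\item The function $h$ is monotone under inclusion, $h(X)\ge\log|V_{j+1}|$, and $h(\{x\})\le2s$ for all $x\in X$.
\item Suppose that a non-empty interval $W$ is the union of consecutive, possibly empty, intervals $W_-,G,W_+$, and that $G\cap\Pi^u(W)=\emptyset$. Then $h(W)\le h(W_-)+h(W_+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in V_{j+1}$ and an interval $J$, let $\mu_u(J)$ be the proportion of $v\in V_{j+1}$ with $v\cap J=u\cap J$. We shall take $h(J)=s-\log\mu_u(J)$ for a suitable $u$. For every $u$, this function is positive and monotone, and $h(X)=s+\log|V_{j+1}|$.

Fix a triple $(W_-,G,W_+)$. Call $u$ \emph{bad} if it violates (2) for this triple, that is, if $G\cap\Pi^u(W)=\emptyset$ and
\[\mu_u(W)<2^{-s}\mu_u(W_-)\,\mu_u(W_+).\]
For each trace $u\cap W$ of a bad set, choose one bad representative. By Lemma~\ref{lem:pierce}, a representative is determined by its traces on $W_-$ and $W_+$ together with the values $p_1(u),\ldots,p_{b-1}(u)$. So each pair of traces on $W_-$ and $W_+$ belongs to at most $(N+1)^{b-1}$ representatives. The products $\mu_u(W_-)\mu_u(W_+)$, summed over all pairs of traces, give $1$. Summing the displayed inequality over the representatives, we find that the proportion of bad sets is at most $2^{-s}(N+1)^{b-1}$.

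There are at most $(N+1)^4$ triples. Moreover, for each $x\in X$, the proportion of $u$ with $\mu_u(\{x\})<2^{-s}$ is at most $2\cdot2^{-s}$. Since $(N+1)^{b+3}+2N<2^s$, some $u$ meets all the requirements.
\end{proof}

We fix such $u$ and $h$, write $\Pi$ for $\Pi^u$, and call $h(J)$ the \emph{weight} of $J$. Taking $G=\emptyset$ in (2) shows that the weight is subadditive on unions of consecutive intervals. The weight will guide our choice of parameters, but it will never occur in a formula.

\subsection{Trees and exits}
\begin{defi}
We define \emph{labellings} by downward recursion on their level. The identity map of $X$ is the labelling of level $j$. Suppose that $\lambda\colon I\to V_i$ is a labelling of level $i\ge1$, that $z\in I$, and that $I'\subseteq I$ is a non-empty interval on which $\lambda$ does not take the value $\lambda(z)$. Then
\[x\mapsto\delta(\lambda(x),\lambda(z)),\qquad x\in I',\]
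is a labelling of level $i-1$.
\end{defi}

By \eqref{eq:delta}, every labelling is non-decreasing or non-increasing, so its fibres are intervals. Let $\theta(\lambda)$ be the largest weight of a fibre of $\lambda$. We shall prove by induction on the level that the ratio $h(I)/\theta(\lambda)$ is elementary.

For the induction step we fix, until the end of Proposition~\ref{prop:step}, a labelling $\lambda\colon I\to V_i$ with $i\ge1$ and a number $\Lambda\ge1$ such that
\begin{equation}\label{eq:IH}
h(I')\le\Lambda\,\theta(\lambda')\quad\text{for every labelling }\lambda'\colon I'\to V_{i-1}.
\end{equation}
We put
\[\theta=\theta(\lambda),\qquad q=2b+1,\qquad C=4q\Lambda,\qquad\Gamma=2C^2.\]
Note that the empty interval and the singletons in $I$ have weight at most $\theta$.

\begin{defi}
Each initial segment $S$ of $V_{i-1}$, including $\emptyset$ and $V_{i-1}$, partitions $I$ according to the value of $\lambda(x)\cap S$. The classes of these partitions are the \emph{nodes}. The \emph{reserve} of a node $Y$ is $d(Y)=\log_\Gamma(h(Y)/\theta)$.
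\end{defi}

The nodes are intervals, and under inclusion they form a binary tree. Its root is $I$, and its leaves are the fibres of $\lambda$. A node $Y$ that is not a leaf is split into its two children by the element
\[\sigma(Y)=\delta(\lambda(\min Y),\lambda(\max Y))\in V_{i-1},\]
and $\sigma$ strictly increases as we go down a branch. The reserve is monotone under inclusion, and a node of positive reserve is not a leaf.

\begin{lemma}\label{lem:heavy}
Every interval $J\subseteq I$ with $h(J)\ge4\theta$ contains a node of weight at least $h(J)/(4\Lambda)$.
\end{lemma}
\begin{proof}
Let $\eta$ be the largest weight of a node contained in $J$, or $0$ if there is none. The smallest node containing $J$ is not a leaf, and both of its children $Y_0<Y_1$ meet $J$. Put $z=\min J$ and
\[I'=\{x\in Y_0:x>z,\ \lambda(x)\ne\lambda(z)\}.\]
Then $J\cap Y_0$ consists of a part of a fibre followed by $I'$. If $I'\ne\emptyset$, it carries the labelling $x\mapsto\delta(\lambda(x),\lambda(z))$ of level $i-1$. The fibres of this labelling are nodes contained in $J$, namely the right children that hang off the path from $Y_0$ down to $z$. So \eqref{eq:IH} gives $h(J\cap Y_0)\le\theta+\Lambda\eta$. The same bound holds for $J\cap Y_1$, using $\max J$. Hence $h(J)\le2\theta+2\Lambda\eta$, and the claim follows.
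\end{proof}

\begin{defi}
For a node $Y$, let $f(Y)$ be the smallest node $Z\supseteq Y$ with $\Pi(Z)\cap Y=\emptyset$, if there is one. An \emph{exit} of a node $Z$ is a maximal node $Y$ such that $f(Y)$ is defined and $f(Y)\subseteq Z$. The \emph{colour} of an exit $Y$ of $Z$ is
\[|\{x\in\Pi(Z):x<\min Y\}|+|\{x\in\Pi(Z):x\le\max Y\}|.\]
\end{defi}

Since $\Pi(Y)\ne\emptyset$, we have $f(Y)\supsetneq Y$ whenever $f(Y)$ is defined. The map $f$ is monotone: if $Y'\subseteq Y$ and $f(Y)$ is defined, then $f(Y')$ is defined and $f(Y')\subseteq f(Y)$. The exits of $Z$ are pairwise disjoint proper subsets of $Z$. There are at most $q$ colours. Two exits $Y<Y'$ of $Z$ have different colours whenever $[\min Y,\max Y']$ contains a point of $\Pi(Z)$.

\begin{lemma}\label{lem:two}
Every node $Z$ with $d(Z)\ge1$ has two exits of different colours, both of reserve at least $d(Z)-1$.
\end{lemma}
\begin{proof}
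We first show that every interval $J\subseteq Z$ with $h(J)\ge C\theta$ meets an exit of $Z$ of weight at least $h(J)/C$. Split $J$ into at most $q$ consecutive intervals, each of which is either a single point of $\Pi(Z)$ or disjoint from $\Pi(Z)$. One of them has weight at least $h(J)/q\ge4\theta$, so it is of the second kind. By Lemma~\ref{lem:heavy} it contains a node $Y$ of weight at least $h(J)/C$. As $Y\cap\Pi(Z)=\emptyset$, we have $f(Y)\subseteq Z$. Thus $Y$ is contained in an exit of $Z$.

Applying this to $J=Z$, we get an exit $Y$ with $h(Y)\ge h(Z)/C$. Choose intervals $Y\subseteq G\subseteq W\subseteq Z$ as follows.
\begin{enumerate}
\item If $Y\cap\Pi(Z)=\emptyset$, let $W=Z$, and let $G$ be the largest subinterval of $Z$ that contains $Y$ and avoids $\Pi(Z)$.
\item If $Y\cap\Pi(Z)\ne\emptyset$, let $W=f(Y)$ and $G=Y$.
\end{enumerate}
In both cases $G\cap\Pi(W)=\emptyset$. By Lemma~\ref{lem:weight}, the part $J$ of $W$ on one side of $G$ satisfies
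\[h(J)\ge h(W)/2\ge h(Z)/(2C)\ge C\theta.\]
So $J$ meets an exit $Y'$ of $Z$ with $h(Y')\ge h(Z)/\Gamma$, and clearly $Y'\ne Y$. The convex hull of $Y\cup Y'$ contains a point of $\Pi(Z)$: in case (1) the point of $J$ adjacent to $G$, and in case (2) a point of $Y$. Hence $Y$ and $Y'$ have different colours.
\end{proof}

\subsection{Ticks}
Lemma~\ref{lem:two} gives many ways to descend through the tree, but a short formula cannot follow a long sequence of exits. We therefore single out definable nodes from which a formula can start afresh. The functions $\sigma_r$ below imitate the colour reduction of \cite{CV86}.

Put $k=2^q$ and let $\psi$ be the $k$-th iterate of $f$. A \emph{chain} is a sequence of nodes $Y_0\supset\cdots\supset Y_e$ in which each node is an exit of the preceding one. For a chain we have $f^e(Y_e)\subseteq Y_0$, by the monotonicity of $f$.

\begin{defi}
For $0\le r<i$ we define partial maps $\sigma_r$ from nodes to $V_{i-1-r}$. Let $\sigma_0=\sigma$, and let
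\[\sigma_{r+1}(Y)=\delta\big(\sigma_r(\psi(Y)),\sigma_r(Y)\big)\]
whenever both arguments are defined and distinct. A node $Y$ is an \emph{$r$-tick} if $\psi(Y)$ is defined, $\sigma_r$ is defined and constant on the nodes $Z$ with $Y\subsetneq Z\subseteq\psi(Y)$, and $\sigma_r(Y)$ is defined and differs from this constant.
\end{defi}

\begin{lemma}\label{lem:sep}
Let $Y_0\supset\cdots\supset Y_e$ be a chain with $e\le k$, and let $Y_0$ be an $r$-tick. Then there is no $r$-tick $Z$ with $Y_e\subsetneq Z\subsetneq Y_0$.
\end{lemma}
\begin{proof}
If $t\ge1$, $Z'\supsetneq Y_t$ and $f(Z')$ is defined, then $f(Z')\not\subseteq Y_{t-1}$ by the maximality of $Y_t$. Both nodes contain $Y_t$, so $f(Z')\supsetneq Y_{t-1}$. An $r$-tick $Z$ as in the statement would therefore satisfy $\psi(Z)\supseteq f^e(Z)\supsetneq Y_0$. Then $\sigma_r$ would take the same value at $Y_0$ and at its parent, which is impossible for an $r$-tick.
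\end{proof}

\begin{lemma}\label{lem:tick}
Let $B=2^n(|V_0|+2)$. Every node $Z$ with $d(Z)>kB$ contains, for some $r<i$, an $r$-tick of reserve at least $d(Z)-kB$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:two}, a chain of $kB$ exits leads from $Z$ to a node $Z'$ with $d(Z')\ge d(Z)-kB>0$. Suppose that there is no tick on the path from $Z$ to $Z'$ in the tree.

Identify $Z'$ and its ancestors with their depths. Then $\psi$ becomes a non-decreasing partial function on integers with $\psi(t)<t$, whose domain is a final segment. The \emph{span} of a segment $[a,e]$ is the largest $m$ such that $\psi^m(e)$ is defined and at least $a$. The path from $Z$ to $Z'$ has span at least $B$. For $a\le c\le e$, monotonicity gives
\begin{equation}\label{eq:span}
\mathrm{span}[a,e]\le\mathrm{span}[a,c]+\mathrm{span}[c,e]+1.
\end{equation}

We show by induction on $r<i$ that the path has a segment of span at least $(B+2)/2^r-2$ on which $\sigma_r$ is defined and monotone, and on which $\sigma_r(\psi(t))\ne\sigma_r(t)$ whenever both $t$ and $\psi(t)$ belong to the segment. For $r=0$ the whole path will do.

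Let $[a,e]$ be such a segment for some $r<i-1$, and let $m\ge1$ be its span. Let $a'$ be the least $t$ with $\psi(t)\ge a$. Then $\sigma_{r+1}$ is defined on $[a',e]$, and this segment has span at least $m-1$. If $t$ and $\psi(t)$ lie in $[a',e]$, the values of $\sigma_r$ at $\psi^2(t),\psi(t),t$ are strictly monotone. Hence $\sigma_{r+1}(\psi(t))\ne\sigma_{r+1}(t)$ by \eqref{eq:delta}. With the convention $\delta(v,v)=+\infty$, we also get from \eqref{eq:delta} that
\begin{equation}\label{eq:min}
\sigma_{r+1}(t)=\min_{\psi(t)<z\le t}\delta\big(\sigma_r(z-1),\sigma_r(z)\big)\qquad(a'\le t\le e).
\end{equation}

Suppose that, within $[a',e]$, the function $\sigma_{r+1}$ decreases from $z-1$ to $z$, and that its next change, from $t-1$ to $t$, is an increase. Every term of the minimum \eqref{eq:min} for $\sigma_{r+1}(z)$, except the one with index $z$, also occurs in the minimum for $\sigma_{r+1}(z-1)$. So $\sigma_{r+1}(z)$ equals the term with index $z$. This term cannot occur in the minimum for the larger value $\sigma_{r+1}(t)$, and hence $z\le\psi(t)$. Thus $\sigma_{r+1}$ is constant on $[\psi(t),t-1]$, and $t$ is an $(r+1)$-tick, contrary to our assumption.

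Consequently no increase follows a decrease. So for some $c$, the function $\sigma_{r+1}$ is non-decreasing on $[a',c]$ and non-increasing on $[c,e]$. By \eqref{eq:span}, one of these two segments has span at least $(m-2)/2$. This completes the induction.

For $r=i-1$ we obtain a segment $[a,e]$ of span at least $|V_0|$. Then $\sigma_{i-1}$ takes $|V_0|+1$ distinct values at $e,\psi(e),\psi^2(e),\ldots$. This is impossible, because its values lie in $V_0$.
\end{proof}

\subsection{Growth}
The two colours available at a node may vary from node to node. The next lemma shows that words can be written nevertheless.

Consider a complete binary tree whose edges are coloured with at most $q$ colours, so that the two edges leaving each vertex have different colours. The \emph{mark} of an edge of colour $c$ leaving a vertex of depth $e$ is the pair $(e\bmod2^q,c)$. Given disjoint sets of marks $M_0$ and $M_1$, a downward path \emph{spells} the word obtained by writing $0$ for each edge with mark in $M_0$, writing $1$ for each edge with mark in $M_1$, and ignoring the other edges.

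\begin{lemma}\label{lem:select}
Let $q,g\ge1$, and suppose that such a tree has depth $(3g)^q$. Then there are $M_0$ and $M_1$ such that every word of length at most $g$ is spelled by some downward path.
\end{lemma}
\begin{proof}
We argue by induction on $q$. For $q=1$ there is no such tree. Let $q\ge2$, put $\ell=(3g)^{q-1}$, and fix one colour, called red. An \emph{$\varepsilon$-edge} is a red edge leaving a vertex of depth congruent to $\varepsilon$ modulo $2$.

Suppose first that for both values of $\varepsilon$, and from every vertex of depth at most $3\ell(g-1)$, there is a path of length at most $3\ell$ that ends with an $\varepsilon$-edge and has no other red edge. Let $M_\varepsilon$ be the set of marks of $\varepsilon$-edges. Concatenating at most $g$ such paths from the root, we can spell any word of length at most $g$.

Otherwise, fix $\varepsilon$ and a vertex for which this fails, and prune the tree for $3\ell$ levels below this vertex. At depths not congruent to $\varepsilon$, keep only one outgoing edge, chosen not to be red. At the other depths keep both edges. No edge that remains is red, since the first red edge on a path would be an $\varepsilon$-edge. Contracting the single edges and truncating, we get a complete binary tree of depth $\ell$ with at most $q-1$ colours, to which the induction hypothesis applies.

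An edge at depth $e'$ in the new tree has depth $e_0+2e'$ in the old one, where $e_0\equiv\varepsilon\pmod2$ is fixed. So we transfer the two sets of marks by the injective map
\[(e'\bmod2^{q-1},c)\mapsto((e_0+2e')\bmod2^q,c).\]
The contracted edges have depths of the other parity, so they are ignored.
\end{proof}

\begin{prop}\label{prop:step}
There is an elementary number $D$, independent of $j$, $\lambda$ and $\Lambda$, such that $h(I)\le\Gamma^D\theta$.
\end{prop}
\begin{proof}
\emph{The schemes.} For $r<i$ and disjoint sets of marks $M_0,M_1$, consider the following scheme. Its parameters are $u$, the $O(n)$ parameters that define $\lambda$, and three nodes $Y_{\rm top}$, $Y_{\rm start}$, $Y_{\rm end}$. Say that a node $Y$ \emph{has mark} $(e,c)$, where $0\le e<k$, if there is a chain $Y_0\supset\cdots\supset Y_{e+1}=Y$ such that $Y_0\subseteq Y_{\rm top}$ is an $r$-tick and $Y$ has colour $c$ as an exit of $Y_e$. The positions of the word are the nodes $Y$ with
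\[Y_{\rm end}\subseteq Y\subsetneq Y_{\rm start}\]
that have a mark in $M_0\cup M_1$. They are ordered by reverse inclusion, and the letter at $Y$ is $1$ if and only if $Y$ has a mark in $M_1$.

The cut points are defined by a recursion of depth $b$, and $\lambda$ and $\sigma_r$ by recursions of depth at most $n$. Each step uses the earlier formulas $O(b)$ times. The map $\psi$ and the chains involve at most $k$ iterations, and there are at most $kq$ marks. Neither $h$ nor $\Lambda$ is mentioned. Hence all these schemes have size at most $m$, where $m$ depends only on $n$ and $b$ and is elementary. Put
\[g=E(n+m),\qquad\ell=(3g)^q,\qquad D_0=kB,\qquad D_{l+1}=(\ell+2)(D_l+1),\]
and let $D=D_n$. This number is elementary. We assume that $d(I)>D$, and show that one of the schemes displays all words of length at most $g$. This will contradict tameness.

\emph{Choice of $r$.} For a node $Z$, let $R_l(Z)$ be the set of all $r<i$ such that $Z$ contains an $r$-tick of reserve at least $d(Z)-D_l$. Take the least $l$ for which there is a node $Z$ with $d(Z)>D_l$ and $|R_l(Z)|\le l$, and fix such a $Z$. The pair $l=n$, $Z=I$ has this property, so $l\le n$. By Lemma~\ref{lem:tick}, $l\ge1$.

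Call a node $Y\subseteq Z$ \emph{high} if $d(Y)\ge d(Z)-D_l+D_{l-1}$. For such a node we have $d(Y)>D_{l-1}$ and $R_{l-1}(Y)\subseteq R_l(Z)$. By the minimality of $l$, the set $R_{l-1}(Y)$ has at least $l$ elements, so it equals $R_l(Z)$. Since $Z$ itself is high, $R_l(Z)$ is non-empty. Fix $r\in R_l(Z)$.

Every high node $Y$ thus contains an $r$-tick of reserve at least $d(Y)-D_{l-1}$. Let $Y^*\subseteq Y$ be a maximal such $r$-tick. As the reserve is monotone, there is no $r$-tick $Y'$ with $Y^*\subsetneq Y'\subseteq Y$.

\emph{The binary tree.} We build a complete binary tree of depth $\ell$ and attach a node to each vertex. To the root we attach $Y_{\rm top}=Z^*$. Suppose that $Y$ is attached to a vertex of depth $e<\ell$. The two edges leaving this vertex correspond to two exits of $Y$ given by Lemma~\ref{lem:two}, and receive their colours. If an edge corresponds to the exit $Y'$, we attach to its lower end the node $(Y')^*$ when $k$ divides $e+1$, and the node $Y'$ otherwise. The total loss of reserve, counted from $Z$, is at most
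\[D_{l-1}+\ell(1+D_{l-1})\le D_l-D_{l-1}.\]
So all the nodes that occur are high, and the construction can be carried out. Let $M_0$ and $M_1$ be given by Lemma~\ref{lem:select} for this tree.

\emph{Reading a path.} Take a non-empty path starting at the root, and let $Y_{\rm end}$ be the exit that corresponds to its last edge. By Lemma~\ref{lem:sep} and the choice of the nodes $(Y')^*$, the $r$-ticks $Y$ with $Y_{\rm end}\subsetneq Y\subseteq Y_{\rm top}$ are exactly the nodes attached to the non-final vertices of the path whose depth is divisible by $k$. Since the exits of a node are disjoint, a chain of at most $k$ exits that starts at such a tick and ends in a node containing $Y_{\rm end}$ must follow the path. Therefore the nodes containing $Y_{\rm end}$ that have a mark are exactly the exits corresponding to the edges of the path, and each of them has only the mark of its edge.

Now let $Y_{\rm start}$ be the node attached to a vertex of the path. The exits corresponding to later edges are properly contained in $Y_{\rm start}$, and those corresponding to earlier edges contain it. So the scheme displays the word spelled by the part of the path below that vertex. By Lemma~\ref{lem:select}, it displays every word of length at most $g$.
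\end{proof}

\begin{thm}[Growth]\label{thm:growth}
For every non-decreasing elementary function $E$, the size of an $E$-tame hierarchy of height $n$ with lowest level $V_0$ is elementary in $n+|V_0|$. More precisely, there is an elementary number $\kappa$ such that $|V_{j+1}|\le(|V_j|+1)^\kappa$ for all $j<n$.
\end{thm}
\begin{proof}
Put $\Lambda_0=|V_0|$ and $\Lambda_i=(32q^2\Lambda_{i-1}^2)^D$. Then $\log\Lambda_i$ grows by at most an elementary factor at each step, so $\Lambda_n$ is elementary.

We claim that $h(I)\le\Lambda_i\theta(\lambda)$ for every labelling $\lambda\colon I\to V_i$. For $i=0$ there are at most $|V_0|$ fibres, and the claim follows from subadditivity. The induction step is Proposition~\ref{prop:step} with $\Lambda=\Lambda_{i-1}$. Applying the claim to the identity map of $X=V_j$ and using Lemma~\ref{lem:weight}, we get
\[\log|V_{j+1}|\le h(X)\le2s\Lambda_j\le2(b+4)\Lambda_n\log(|V_j|+1).\]
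Thus $\kappa=2(b+4)\Lambda_n$ works. Iterating the inequality $n$ times gives an elementary bound on every level.
\end{proof}

\section{Upper Bounds for Types and Products}
We now return to theories. For a type $\tau$, let $\vartheta_\tau$ be the usual formula that defines it. On level $0$ it is a conjunction of atomic formulas and their negations, and on the higher levels
\[\vartheta_\tau:\equiv\bigwedge_{\tau'\in\tau}\exists x\,\vartheta_{\tau'}\ \wedge\ \forall x\bigvee_{\tau'\in\tau}\vartheta_{\tau'},\]
where $x$ is the last free variable of the formulas $\vartheta_{\tau'}$.

\begin{thm}[Types]\label{thm:types}
A theory $T$ in a finite signature is elementary if and only if the sets $V^n_0(T),\ldots,V^n_n(T)$, together with the formulas $\vartheta_\tau$ for their members, can be listed in time elementary in $n$. In particular, if $T$ is elementary, then the number of types of $m$-tuples of quantifier rank $r$ consistent with $T$ is elementary in $m+r$.
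\end{thm}
\begin{proof}
Let $T$ be elementary. The number of atomic formulas in $n$ variables is polynomial in $n$, so $|V^n_0(A)|$ is elementary in $n$. By Proposition~\ref{prop:tame} and Theorem~\ref{thm:growth}, there is an elementary function $F$ such that $H_n(A)$ has at most $F(n)$ elements for every model $A$ of $T$. Hence each member of $V^n_{i+1}(T)$ is a subset of $V^n_i(T)$ with at most $F(n)$ elements, and
\[|V^n_{i+1}(T)|\le(|V^n_i(T)|+1)^{F(n)}.\]
So all these sets have elementary size. The length of the formulas $\vartheta_\tau$ grows by a factor $O(F(n))$ from one level to the next, so it is elementary as well.

We compute the sets level by level. The candidates on level $0$ are all sets of atomic formulas in $x_1,\ldots,x_n$. The candidates on level $i+1$ are the non-empty subsets of $V^n_i(T)$ with at most $F(n)$ elements. We keep a candidate $\tau$ if and only if the existential closure of $\vartheta_\tau$ is consistent with $T$. This takes elementary time.

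Conversely, a sentence of quantifier rank at most $n$ can be evaluated on a type $\tau\in V^n_n(T)$ by recursion: a quantifier ranges over the members of the current type. The sentence belongs to $T$ if and only if it is true on all these types.
\end{proof}

\begin{remark}
A formula of quantifier rank $r$ in $m$ free variables is equivalent modulo $T$ to a disjunction of formulas $\vartheta_\tau$. So over an elementary theory it is equivalent to a formula of length elementary in $m+r$. The bound on the number of types does not by itself imply decidability, as is shown by an equivalence relation whose class sizes form a non-recursive set.
\end{remark}

We next recall the generalized products of \cite{FV59}. Let $(A_\xi)_{\xi\in\Xi}$ be a non-empty family of $\mathcal L$-structures. An \emph{index structure} $\mathcal I$ is an expansion of the Boolean algebra $\mathcal P(\Xi)$ to a fixed finite signature. For a formula $\alpha$ and a tuple $\bar a$ from $\prod_\xi A_\xi$, put
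\[\val{\alpha(\bar a)}=\{\xi\in\Xi:A_\xi\models\alpha(\bar a(\xi))\}.\]
The \emph{generalized product} is the two-sorted structure consisting of the set $\prod_\xi A_\xi$, the structure $\mathcal I$, and the maps $\bar a\mapsto\val{\alpha(\bar a)}$ for atomic $\alpha$. The following proof is that of Feferman and Vaught, restricted to the types consistent with $T$.

\begin{thm}[Products]\label{thm:FV}
Let $T$ be an elementary theory. Given a sentence $\varphi$ about generalized products, one can compute in elementary time $\mathcal L$-sentences $\vartheta_1,\ldots,\vartheta_m$ and a formula $\Phi(S_1,\ldots,S_m)$ about index structures with the following properties.
\begin{enumerate}
\item Each $\vartheta_l$ is consistent with $T$, and each model of $T$ satisfies exactly one of them.
\item A generalized product of models of $T$ satisfies $\varphi$ if and only if its index structure satisfies $\Phi(\val{\vartheta_1},\ldots,\val{\vartheta_m})$.
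\end{enumerate}
\end{thm}
\begin{proof}
Let $n\ge1$ bound the nesting depth of the quantifiers over the product sort. Rename their variables so that those at depth $t$ are called $x_t$. Compute the sets $V^n_i(T)$ by Theorem~\ref{thm:types}.

Consider a subformula of $\varphi$ in the scope of $n-i$ such quantifiers. We translate it into a formula about the index structure with additional variables $S_\tau$, for $\tau\in V^n_i(T)$. The translation is to be correct when $S_\tau=\val{\vartheta_\tau(x_1,\ldots,x_{n-i})}$. A term $\val{\alpha}$ is replaced by the union of the $S_\tau$ such that $\alpha$ holds on $\tau$, and an equation $x=x'$ in the product sort is read as $\val{x=x'}=\Xi$. Connectives and quantifiers over the index sort are left unchanged.

A quantifier $\exists x_{n-i+1}$ is replaced by the following: there is a partition $(S'_{\tau'})_{\tau'\in V^n_{i-1}(T)}$ of $\Xi$, with possibly empty parts, such that
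\[S_\tau\cap S'_{\tau'}=\emptyset\quad\text{whenever }\tau'\notin\tau.\]
By choosing a witness in each coordinate, we see that these are exactly the partitions that arise from values of $x_{n-i+1}$. Universal quantifiers are treated dually.

The translation $\Phi$ of $\varphi$ has size polynomial in $|\varphi|$ and the sizes of the sets $V^n_i(T)$. For $\vartheta_1,\ldots,\vartheta_m$ we take the sentences $\vartheta_\tau$ with $\tau\in V^n_n(T)$.
\end{proof}

If $\mathcal L$ has a constant $e$, the \emph{weak direct product} of a family is the part of the direct product consisting of the elements that equal $e$ in all but finitely many coordinates. When all factors are the same, it is called a \emph{weak direct power}.

\begin{corollary}[Preservation of elementary decidability]\label{cor:products}
Let $T$ and $T'$ be elementary theories. Each of the following classes has an elementary theory:
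\begin{enumerate}
\item the direct products $A\times A'$, and the disjoint unions $A\sqcup A'$, where $A\models T$ and $A'\models T'$;
\item the generalized products of models of $T$ whose index structures come from a given class with an elementary theory;
\item the direct products of models of $T$, and the direct powers of models of $T$;
\item the weak direct products of models of $T$, and the weak direct powers of models of $T$, if $\mathcal L$ has a distinguished constant.
\end{enumerate}
In (3) and (4), the index set may be fixed or may range over all non-empty sets. In particular, if two structures $A$ and $A'$ have elementary theories, then so do $A\times A'$, $A\sqcup A'$, and all direct powers and weak direct powers of $A$.
\end{corollary}
\begin{proof}
For (1), apply Theorem~\ref{thm:FV} to the elementary theory $T\cap T'$, with $\Xi=\{1,2\}$. The direct product is definable in the generalized product. The disjoint union is interpretable in it: its elements are the pairs $(a,\{\xi\})$, where pairs with the same $\xi$ are identified if their first components agree at $\xi$. So it suffices to evaluate $\Phi$ in a four-element algebra, once for each pair $\vartheta_l,\vartheta_{l'}$ consistent with $T$ and $T'$ respectively.

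For (2), the tuples $(\val{\vartheta_1},\ldots,\val{\vartheta_m})$ that occur are exactly the partitions of $\Xi$ into $m$ possibly empty parts. Thus $\varphi$ holds throughout the class if and only if all the index structures satisfy the sentence saying that $\Phi$ holds of every such partition. If we consider only families with identical factors, the same is true for the partitions with a single non-empty part.

For (3) and (4), use the index structure $(\mathcal P(\Xi),\mathit{Fin})$, where $\mathit{Fin}$ holds of the finite sets. The weak direct product is defined by $\mathit{Fin}(\Xi\setminus\val{x=e})$. In this index structure, the truth of a formula of quantifier rank $r$ depends only on the sizes of the cells of the partition generated by its parameters, where all finite sizes at least $2^r$ are identified and all infinite sizes are identified. This is immediate by induction on $r$, and it gives an elementary decision procedure, both for a fixed $\Xi$ and for all $\Xi$ at once. So the argument for (2) applies.

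Finally, for complete theories $T$ and $T'$, Theorem~\ref{thm:FV} shows that the theory of each construction, over a fixed index set, does not depend on the models chosen. This gives the last statement.
\end{proof}

\section{Open problems}
Two quantitative questions remain.
\begin{enumerate}
\item \emph{The height of the bound.} Suppose that $T$ is decidable in time $\exp_c$. Our proof uses tameness twice, and the second use concerns formulas whose size comes from the first. Can the number of types be bounded by a tower of height $c+O(1)$?
\item \emph{Smaller complexity classes.} How hard can the theory of $A\times A'$ be when the theories of $A$ and $A'$ are decidable in polynomial space? Corollary~\ref{cor:products} gives an elementary bound, but we have made no attempt to optimize it.
\end{enumerate}

\section{AI use disclosure}
This paper, including its proofs, was written by an AI model. The proofs have not been refereed or checked by a proof assistant.

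\end{document}
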